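\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\ve{\varepsilon}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\sgn}{sgn}

\title{Global $L^1$ Stability of Traveling Waves\\ for a Nonlocal Model of Traffic Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a conservation law for traffic flow in which the speed is a decreasing function of a weighted average of the density ahead. Ridder and Shen showed that, for a concave velocity, a smooth solution starting between two translates of a traveling wave converges pointwise to a translate. We remove the assumptions of smoothness, concavity and trapping. For every non-sonic wave with positive end states and every nonincreasing weight, an integrable perturbation of any size leads to convergence in $L^1(\R)$ to the translate selected by the mass. The distance at time $t$ is bounded by a multiple of the initial distance outside $[-\eta t,\eta t]$, plus an exponentially small term, and this dependence on the tail is sharp. The velocity is of class $C^2$, or $C^3$ if the derivative of the weight vanishes almost everywhere. Local convergence is proved for $C^2$ velocities and all nonincreasing weights, and holds for sonic waves as well.
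\end{abstract}

\section{Introduction}

This paper concerns the large time behavior of solutions to the Cauchy problem
\begin{equation}\label{claw}
\rho_t+\big[\rho\, v(\cA\rho)\big]_x=0,\qquad \rho(0,\cdot)=\rho_0,
\qquad\mbox{where}\quad \cA\phi(x)\doteq\int_0^h\phi(x+s)\,w(s)\,ds .
\end{equation}
The unknown $\rho(t,x)$ is the density of cars, and each driver reacts to a stretch of road of length $h>0$. The initial condition is any measurable function with $0\le\rho_0\le1$. Two assumptions are in force throughout.
\begin{itemize}
\item[{\bf (A1)}] {\it The weight $w$ is bounded, positive and nonincreasing on $[0,h)$, vanishes elsewhere, and has integral $1$.}
\item[{\bf (A2)}] {\it The velocity $v\in C^2([0,1])$ satisfies $v'<0$ on $[0,1]$.}
\end{itemize}
The positivity in (A1) only fixes the choice of $h$. Under these assumptions \eqref{claw} has a unique bounded distributional solution. It belongs to $C([0,\infty);L^1_{\rm loc})$ and stays between the essential infimum and supremum of $\rho_0$; see \cite[Proposition 2.1]{CCMS} and \cite[Theorem 2.2]{KP}. We write $f(\rho)=\rho v(\rho)$.

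\begin{definition}
A {\em profile with speed $\sigma$} is a nondecreasing function $Q$, with limits $\rho^\pm=Q(\pm\infty)$ satisfying $0<\rho^-<\rho^+\le1$, such that $Q(x-\sigma t)$ solves the equation in \eqref{claw}. It is {\em stationary} if $\sigma=0$, and {\em non-sonic} if $f'(\rho^+)<\sigma<f'(\rho^-)$.
\end{definition}

Ridder and Shen \cite{RS} constructed such profiles, all of them non-sonic. Their stability result \cite[Theorem 3.7]{RS} assumes that $w$ is differentiable on $(0,h)$ with $w'\le0$, that $v''\le0$, and that $\rho_0$ is smooth and satisfies
\begin{equation}\label{trap}
Q(x+c_1)\le\rho_0(x)\le Q(x+c_2)\qquad\forall x\in\R .
\end{equation}
The conclusion is pointwise convergence to a translate of $Q$, without a rate. Condition \eqref{trap} excludes every overshoot of the end states, and every datum that equals $\rho^\pm$ outside a bounded interval. In particular it excludes Riemann data and the datum simulated in \cite{RS}. For the related particle model, \cite[Remark 2.10]{RS} suggests that the basin of attraction is larger.

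We determine the basin of attraction in $L^1$ for \eqref{claw}, under one further assumption.
\begin{itemize}
\item[{\bf (A3)}] {\it Either $w'\ne0$ on a set of positive measure, or $v\in C^3([0,1])$.}
\end{itemize}
Among the weights admitted in \cite[Theorem 3.7]{RS}, only the constant one needs the second alternative. Our main result, Theorem~\ref{th:main}, states that the solution converges in $L^1(\R)$ to a non-sonic wave $Q(x-\sigma t)$ if and only if $\rho_0-Q$ is integrable with integral zero. In that case
\[
\big\|\rho(t,\cdot+\sigma t)-Q\big\|_{L^1(\R)}\le C_0\Big(\int_{|x|>\eta t}|\rho_0-Q|\,dx+e^{-\eta t}\Big),
\]
where $\eta>0$ depends only on $v,w,Q$. The integral can always be made zero by a shift of $Q$, so every integrable perturbation is covered. The datum may be discontinuous, have unbounded variation, and contain vacuum. Without (A3), and for sonic profiles too, Theorem~\ref{th:local} gives local convergence for a still larger class of data. That theorem contains the stability result of \cite{RS} for \eqref{claw}.

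For viscous conservation laws, the stability of shock profiles goes back to Il'in and Ole\u{\i}nik \cite{IO}. Rates in terms of the spatial decay of the data were found by Kawashima and Matsumura \cite{KM}, and stability under all integrable perturbations is due to Freist\"uhler and Serre \cite{FS}. The method of \cite{FS} relies on order preservation and $L^1$ contraction, which are not available for \eqref{claw}. For nonlocal traffic models, profiles on rough roads are studied in \cite{CS,Shen}, periodic traveling waves in \cite{CGN}, and convergence to uniform flow in \cite{FGH,HD}. We know of no earlier stability theorem for the profiles of \eqref{claw} that dispenses with \eqref{trap}.

Several ideas in the proof come from elsewhere. As in \cite{IO}, we apply a maximum principle to the primitive of the perturbation. The Hamilton--Jacobi equation for the primitive of the density was used by Keimer and Pflug \cite{KP} to study the local limit of \eqref{claw}. Lemma~\ref{lm:H} adapts to a profile the entropy balance for $\cA\rho$ from \cite[Section 4]{CCMS} and \cite[Proposition 3.1]{CDH}. These tools control only averages of $\rho$, and \eqref{claw} has no smoothing effect. The main additional work is to control $\rho$ itself. Near the wave we use the fact that cars at different positions have different speeds (Lemma~\ref{lm:core}). Far from it we use an identity for $|v'(\cA\rho)|^{-1/2}$ (Lemma~\ref{lm:z}) or Wiener's theorem on translates (Lemma~\ref{lm:W}).

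Section~\ref{sec:prof} treats the profiles. Local convergence is proved in Section~\ref{sec:loc}, and stability in $L^1$ in Section~\ref{sec:L1}. Section~\ref{sec:disc} discusses the sharpness of the results, and Section~\ref{sec:cr} lists the cases that remain open.

\section{Traveling wave profiles}\label{sec:prof}

Replacing $x$ by $x-\sigma t$ and $v$ by $v-\sigma$ preserves (A1)--(A3). From now on we therefore take $\sigma=0$. The letters $c,C$ denote positive constants that depend only on $v,w,Q$, while $C_0$ may also depend on $\rho_0$.

By (A1) there is a finite positive measure $\mu$ on $(0,h]$ with $w(s)=\mu((s,h])$ for a.e.\ $s\in(0,h)$. Let $\kappa$ be its total mass. A superscript $s$ always denotes a shift, $\phi^s(x)=\phi(x+s)$, and we set
\[
\cM\phi\doteq\int\phi^s\,d\mu(s),\qquad \cD\phi\doteq\cM\phi-\kappa\phi=\int(\phi^s-\phi)\,d\mu(s).
\]
By Fubini's theorem, $(\cA\phi)'=\cD\phi$ for bounded $\phi$, and $\cA(\phi')=\cD\phi$ for Lipschitz $\phi$.

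A stationary profile satisfies $Q\,v(\cA Q)=\bar f$, where $\bar f=f(\rho^\pm)$. Since $v(\rho^-)>v(\rho^+)$, we have $\bar f>0$. Hence
\begin{equation}\label{prof}
Q=\Phi(\cA Q),\qquad \Phi(r)\doteq\frac{\bar f}{v(r)},\qquad r-\Phi(r)=\frac{f(r)-\bar f}{v(r)},
\end{equation}
with $v>0$ and $\Phi'>0$ on $[\rho^-,\rho^+]$. It follows that $Q\in C^1$ and $LQ=0$, where
\[
L\phi\doteq\bar V\phi'-\bar b\,\cD\phi,\qquad \bar V\doteq v(\cA Q)=\bar f/Q,\qquad \bar b\doteq-Q\,v'(\cA Q).
\]
In particular $c\,\cD Q\le Q'\le C\,\cD Q$.

\subsection{Technical lemmas}

Set $q_+=\rho^+-Q$ and $q_-=Q-\rho^-$.

\begin{lemma}[Asymptotic limits]\label{lm:Q}
Every profile satisfies $0<Q'\le Cq_+q_-$. If $Q$ is non-sonic, then also $Q'\ge cq_+q_-$, and there is $\lambda_0>0$ such that
\begin{equation}\label{Qexp}
Q'(x)+|Q(x)-\rho^\pm|\le Ce^{-\lambda_0|x|}\qquad\mbox{for }\pm x\ge0 .
\end{equation}
\end{lemma}

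\begin{proof}
From $\cD Q\le\kappa q_+$ we get $Q'\le Cq_+$, so $q_+$ never vanishes. By monotonicity,
\begin{equation}\label{AD}
0\le\cA Q-Q=\int\!\!\int_0^s\big(Q(x+r)-Q(x)\big)\,dr\,d\mu(s)\le h\,\cD Q .
\end{equation}
If $Q'(x)=0$, then \eqref{AD} and (A1) show that $Q$ is constant on $[x,x+h]$. Repeating the argument gives $q_+(x)=0$, which is impossible. Thus $Q'>0$. Next,
\[
q_-(x)=\Phi(\cA Q(x))-\Phi(\rho^-)\ge c\,\cA q_-(x)\ge c\,q_-(x+h/2).
\]
Using this twice, we find $\cD Q(x)\le\kappa q_-(x+h)\le Cq_-(x)$. Since $q_++q_-$ is constant, the upper bound follows.

Because $Q$ is strictly increasing, $\Phi^{-1}(Q)-Q=\cA Q-Q>0$. So the function $\Phi^{-1}(r)-r$ is positive on $(\rho^-,\rho^+)$. For a non-sonic profile its zeros at $\rho^\pm$ are simple, by \eqref{prof}. Then \eqref{AD} gives $Q'\ge cq_+q_-$. The two bounds on $Q'$ imply \eqref{Qexp}.
\end{proof}

\begin{lemma}\label{lm:theta}
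Let $\theta=\sqrt{q_+q_-}$ and $\omega=(Q'/\theta^2)^2$. The function $\omega$ is continuous, positive and bounded, and $\inf\omega>0$ if $Q$ is non-sonic. Moreover,
\[
|\theta'|+\int|\theta^s-\theta|\,d\mu\le C\sqrt\omega\,\theta,\qquad L\theta\ge c\,\omega\,\theta .
\]
\end{lemma}

\begin{proof}
The claims on $\omega$ restate Lemma~\ref{lm:Q}. Write $\theta=\vartheta(Q)$, where $\vartheta(r)^2=(\rho^+-r)(r-\rho^-)$. Then $|\vartheta'|\le C/\vartheta$ and $\vartheta''=-(\rho^+-\rho^-)^2/(4\vartheta^3)$. Hence $|\theta'|\le CQ'/\theta=C\sqrt\omega\,\theta$. In particular, $\theta$ changes by a bounded factor on each interval of length $h$. This gives $\int|\theta^s-\theta|\,d\mu\le C\,\cD Q/\theta\le CQ'/\theta$. Finally, by $LQ=0$, Taylor's formula and the Cauchy--Schwarz inequality,
\[
L\theta=\bar b\int\big[\vartheta(Q)+\vartheta'(Q)(Q^s-Q)-\vartheta(Q^s)\big]d\mu
\ge\frac{c}{\theta^3}\int(Q^s-Q)^2d\mu\ge\frac{c\,(Q')^2}{\theta^3}=c\,\omega\,\theta .\qedhere
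\]
\end{proof}

\subsection{Asymptotic value problems}

The stability proofs apply to any given profile. To describe their range, we extend the existence part of \cite[Theorem 3.6]{RS} by a standard monotone iteration.

\begin{theorem}[Asymptotic value problem]\label{th:ex}
Let $0<\rho^-<\rho^+\le1$. A stationary profile with these limits exists if and only if
\begin{equation}\label{chord}
f(r)>f(\rho^-)=f(\rho^+)\qquad\forall r\in(\rho^-,\rho^+).
\end{equation}
\end{theorem}

In the original frame, \eqref{chord} says that the graph of $f$ lies strictly above its chord, and that $\sigma$ is the slope of the chord.

\begin{proof}
Necessity follows from \eqref{prof} and the inequality $\Phi^{-1}(r)>r$ in the proof of Lemma~\ref{lm:Q}.

Conversely, \eqref{chord} gives $\Phi(\rho^\pm)=\rho^\pm$ and $\Phi(r)<r$ in between. Fix $k\in(\rho^-,\rho^+)$. Let $Q_0\equiv k$, and define $Q_{n+1}=k$ on $x\ge0$ and $Q_{n+1}=\Phi(\cA Q_n)$ on $x<0$. These functions take values in $[\rho^-,k]$, are nondecreasing in $x$, and are nonincreasing in $n$. Their limit $Q^{(k)}$ solves \eqref{prof} on $x<0$. Its limit at $-\infty$ is a fixed point of $\Phi$, hence equals $\rho^-$.

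On $x<0$ we have $0\le (Q^{(k)})'\le C(\rho^+-Q^{(k)})$ uniformly in $k$, and $Q^{(k)}(0-)=\Phi(k)$. For $k$ near $\rho^+$ we may thus choose $x_k<0$ with $Q^{(k)}(x_k)=(\rho^-+\rho^+)/2$, and $x_k\to-\infty$ as $k\to\rho^+$. Along a subsequence, $Q^{(k)}(\cdot+x_k)$ converges locally uniformly to a nondecreasing solution of \eqref{prof} on $\R$, with value $(\rho^-+\rho^+)/2$ at the origin. Its limits are fixed points of $\Phi$, so they are $\rho^\pm$.
\end{proof}

\section{Local convergence to the traveling waves}\label{sec:loc}

Let $Q$ be a stationary profile and let $\rho$ solve \eqref{claw}. We set
\[
u=\rho-Q,\qquad V=v(\cA\rho),\qquad P=V-\bar V,\qquad b=-Q\,v'(\cA\rho),\qquad n(t)=\|u(t)\|_{L^1(\R)}\in[0,\infty].
\]
Then $c|\cA u|\le|P|\le C|\cA u|$, and $b\ge b_0$ for a constant $b_0>0$. Since $(\cA\rho)_x=\cD\rho$ and $(\cA\rho)_t=-\cD(\rho V)$, the functions $V$ and $b$ are Lipschitz in $(t,x)$, with constants independent of $\rho_0$. From $\rho V-\bar f=Vu+QP$ we obtain
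\begin{equation}\label{ueq}
u_t+(Vu)_x=b\,\cD u+S,\qquad |S|\le C|P|,
\end{equation}
where $S=-Q'P-Q\,[v'(\cA\rho)-v'(\cA Q)]\,\cD Q$.

We use a standard fact about Lipschitz velocity fields. Suppose that $z$ and $G$ are bounded and $z_t+(Vz)_x=G$. Let $X$ be the flow of $V$, which is bi-Lipschitz on bounded time intervals. Along almost every trajectory, $X_x z$ is a Lipschitz function of time with derivative $X_xG$. Consequently
\begin{equation}\label{kato}
|z|_t+(V|z|)_x=G\,\sgn z .
\end{equation}

In this section we assume that
\begin{equation}\label{U0}
\rho_0-Q=U_0'\qquad\mbox{for a function $U_0$ with}\quad U_0(\pm\infty)=0 .
\end{equation}
Note that $\int[Q(x+\xi)-Q(x)]\,dx=\xi(\rho^+-\rho^-)$. Thus, whenever the improper integrals of $\rho_0-Q$ converge at both ends, \eqref{U0} holds for exactly one translate of $Q$.

Let $U$ be the Lipschitz function determined by
\begin{equation}\label{Udef}
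U_x=u,\qquad U_t=\bar f-\rho V=-Vu-QP,\qquad U(0,\cdot)=U_0 .
\end{equation}
It counts the excess number of cars behind $x$. Since $\cA u=\cD U$, we have $|P|\le C\|U(t)\|_\infty$. Extend $v$ to a decreasing $C^2$ function on $\R$ with $v'$ and $v''$ bounded. Then $\cN[U]=0$ almost everywhere, where
\[
\cN[B]\doteq B_t+(Q+B_x)\,v(\cA Q+\cD B)-\bar f .
\]
By Taylor's formula,
\begin{equation}\label{taylor}
\big|\cN[B]-B_t-LB\big|\le C|\cD B|\,\big(|B_x|+|\cD B|\big).
\end{equation}

\subsection{Technical lemmas}

\begin{lemma}[Comparison]\label{lm:comp}
Let $I\subseteq\R$ be an open interval, and let $B$ be $C^1$ and Lipschitz on $[0,\infty)\times\R$. Assume that $\cN[B]\ge0$ for $x\in I$, and that $U\le B$ whenever $t=0$ or $x\notin I$. Then $U\le B$ everywhere. The same holds with all three inequalities reversed. In particular, $\|U(t)\|_\infty$ is nonincreasing.
\end{lemma}

\begin{proof}
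Let $Z=U-B$. The field $V_B=v(\cA Q+\cD B)$ is bounded and Lipschitz, and
\[
\cN[U]-\cN[B]=Z_t+V_BZ_x+\rho\,(V-V_B)=Z_t+V_BZ_x-\alpha\,\cD Z
\]
for a function $0\le\alpha\le C$. Let $Z^*(t)=\sup_xZ_+(t,x)$, which is finite and vanishes at $t=0$. Where $Z>0$, we have $x\in I$ and $\cD Z\le\kappa Z^*$. Therefore $(Z_+)_t+V_B(Z_+)_x\le CZ^*$ almost everywhere. Integration along the flow of $V_B$ gives $Z^*(t)\le C\int_0^tZ^*$, so $Z^*\equiv0$. For the reversed inequalities take $Z=B-U$. The last claim follows by comparison with constants, starting from any time.
\end{proof}

The next lemma passes from $U$ to its derivative. For a constant weight, oscillations of period $h$ are invisible to $\cA$, and they persist on a uniform background. The lemma shows that they cannot persist inside the wave.

\begin{lemma}\label{lm:core}
For all $R,\ve>0$ there are $\tau,C_*>0$, independent of $\rho_0$, such that for $t\ge\tau$
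\begin{equation}\label{core}
\|u(t)\|_{L^1(-R,R)}\le\ve\,\min\Big\{1,\sup_{[t-\tau,t]}n\Big\}+C_*\|U(t-\tau)\|_\infty .
\end{equation}
If $\rho_0\ge\rho_*>0$, then, with $\tau$ and $C_*$ depending also on $\rho_*$,
\begin{equation}\label{core2}
\|u(t)\|_{L^\infty(-R,R)}\le\ve+C_*\|U(t-\tau)\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $d=\|U(t-\tau)\|_\infty$, so that $|U|+|P|+|S|\le Cd$ on $[t-\tau,t]$. Let $X(r)$ solve $\dot X=V(r,X)$ with $X(t)=x$, and put
\[
J(r)=X_x(r)\exp\Big(-\kappa\int_r^tb(r',X(r'))\,dr'\Big).
\]
For a.e.\ $x$, the function $J$ is bounded and Lipschitz on $[t-\tau,t]$, with bounds depending only on $\tau$. By \eqref{ueq},
\begin{equation}\label{duh}
u(t,x)=J(t-\tau)\,u(t-\tau,X(t-\tau))+\int_{t-\tau}^tJ(r)\,[\,b\,\cM u+S\,](r,X(r))\,dr .
\end{equation}
The contribution of $S$ is at most $C_*d$. We split the integral defining $\cM u$ at a point $s_0\in(0,h)$.

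\textbf{Step 2.} Consider the first term in \eqref{duh} and the contribution of $s\le s_0$. By the change of variables $x\mapsto X(r)$, their norms in $L^1(-R,R)$ add up to at most
\[
\Big(e^{-\kappa b_0\tau}+C\tau\,\mu((0,s_0])\Big)\min\Big\{2R+C\tau,\ \sup_{[t-\tau,t]}n\Big\}.
\]
Choosing first $\tau$ large and then $s_0$ small, we bound this by the first term on the right of \eqref{core}. If $\rho_0\ge\rho_*$, then $X_x(r)=\rho(t,x)/\rho(r,X(r))\le1/\rho_*$. The same two terms are then bounded pointwise by $\rho_*^{-1}\big(e^{-\kappa b_0\tau}+C\tau\mu((0,s_0])\big)$, which can be made smaller than $\ve$.

\textbf{Step 3.} Fix $s\in(s_0,h]$. For a.e.\ $(r,x)$, \eqref{Udef} and $|u|\le1$ give
\[
\frac{d}{dr}U(r,X(r)+s)=(V-V^s)u^s-(QP)^s=(\bar V-\bar V^s)u^s+O(d),
\]
with the right side evaluated at $(r,X(r))$. For $|x|\le R$ we have $|X(r)|\le R+C\tau$. Since $\bar V=\bar f/Q$ is strictly decreasing, $\bar V-\bar V^s$ has a positive lower bound there, depending only on $R,\tau,s_0$. Thus
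\[
\int_{t-\tau}^tJ\,b\,u^s\,dr=\int_{t-\tau}^t\frac{J\,b}{\bar V-\bar V^s}\Big[\frac{d}{dr}U(r,X(r)+s)+O(d)\Big]dr .
\]
The quotient is bounded and Lipschitz in $r$, uniformly in $x$ and $s$. After an integration by parts, the right side is bounded by $C_*d$. Integrating in $s$ with respect to $\mu$ completes the proof.
\end{proof}

\subsection{Convergence of the solutions}

\begin{theorem}[Local convergence]\label{th:local}
Assume {\rm (A1)--(A2)}. Let $Q$ be any stationary profile, and let $0\le\rho_0\le1$ satisfy \eqref{U0}. Then the following holds as $t\to\infty$.
\begin{itemize}
\item[(i)] $U(t)\to0$ and $\cA\rho(t)\to\cA Q$ uniformly on $\R$.
\item[(ii)] $\rho(t)\to Q$ in $L^1_{\rm loc}(\R)$. If $\rho_0$ is bounded away from zero, then $\rho(t)\to Q$ in $L^\infty_{\rm loc}(\R)$.
\item[(iii)] If $Q$ is non-sonic, there is $\eta>0$, depending only on $v,w,Q$, such that
\begin{equation}\label{Urate}
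\|U(t)\|_\infty\le\sup_{|x|\ge\eta t}|U_0(x)|+C_0e^{-\eta t}\qquad\forall t\ge0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We build barriers of arbitrary height. As in the Hopf--Cole transformation, a logarithm takes care of the quadratic terms. For $K>0$ and $\gamma\ge0$, let
\[
\Theta=1+Ke^{-\gamma t}\theta(x),\qquad \ell=\log\Theta,\qquad \zeta=1-1/\Theta\in(0,1).
\]
The ratio $\Theta^s/\Theta$ lies between two positive constants, independent of $K$ and $\gamma$. By Lemma~\ref{lm:theta} and the concavity of the logarithm,
\[
\ell_t=-\gamma\zeta,\qquad |\ell_x|+|\cD\ell|\le C\zeta\sqrt\omega,\qquad L\ell\ge\frac{L\Theta}{\Theta}\ge c\,\zeta\omega .
\]
By \eqref{taylor}, we can fix $\delta>0$ and $c_*>0$, independent of $K$ and $\gamma$, such that for every constant $\ve$
\begin{equation}\label{barrier}
\pm\cN\big[\pm(\ve+\delta\ell)\big]\ge\delta\zeta\,(c\,\omega-C\delta\omega-\gamma)\ge\delta\zeta\,(c_*\omega-\gamma).
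\end{equation}

\textbf{Step 2.} Given $\ve>0$, choose $K$ so large that $|U_0|\le\ve+\delta\log(1+K\theta)$. Lemma~\ref{lm:comp}, with $\gamma=0$ and $I=\R$, gives $|U|\le\ve+\delta K\theta$ for all times. Hence there is $R$ such that $|U|\le2\ve$ for $|x|\ge R$ and all $t\ge0$. We apply the lemma again, with $2\ve$ in place of $\ve$, $I=(-R,R)$ and $\gamma=c_*\min_{[-R,R]}\omega>0$. This yields $\limsup_{t\to\infty}\|U(t)\|_\infty\le2\ve$, and (i) follows. Part (ii) follows from (i) and Lemma~\ref{lm:core}.

\textbf{Step 3.} If $Q$ is non-sonic, we may take $I=\R$ and $\gamma=c_*\inf\omega>0$. Given $R\ge0$, let $\ve=\sup_{|x|\ge R}|U_0|$. Since $\theta\ge ce^{-C|x|}$, the initial inequality in Step 2 holds with $K=C_0e^{CR}$. Therefore $\|U(t)\|_\infty\le\ve+C_0e^{CR-\gamma t}$. Taking $R=\eta t$ with $\eta=\gamma/(C+1)$ gives \eqref{Urate}.
\end{proof}

\begin{remark}
Under \eqref{trap}, $\rho_0-Q$ is integrable and $\rho_0\ge\rho^->0$. So part (ii) contains \cite[Theorem 3.7]{RS}, without the assumption $v''\le0$, and it identifies the limiting translate.
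\end{remark}

\section{Global stability in $L^1$}\label{sec:L1}

In this section $Q$ is non-sonic. We must show that the perturbation does not accumulate far from the wave.

We begin with a rough estimate, valid for every solution. Let $\phi>0$ be bounded, with $|\phi_t|+|\phi_x|\le C\phi$. Then
\begin{equation}\label{rough}
\int(\phi|u|)(t_2)\,dx\le e^{C|t_2-t_1|}\int(\phi|u|)(t_1)\,dx\qquad\forall t_1,t_2\ge0 .
\end{equation}
Indeed, for the integrable weight $\phi e^{-\ve|x|}$ this follows from \eqref{ueq}, \eqref{kato} and Gronwall's lemma, and we may let $\ve\to0$.

In the lemmas below we assume $n(0)<\infty$, so that $n$ is locally bounded. The symbol $\cR$ denotes any remainder satisfying
\[
\int e^{\lambda_0|x|}\,|\cR(t,x)|\,dx\le C\,n(t).
\]
Since $\|P(t)\|_{L^1}\le Cn(t)$, this includes every term bounded by $Ce^{-\lambda_0|x|}\big(|u|+|P|+\cM|u|+\cM|P|\big)$. We call a triple of functions $(E,F,G)$ {\em admissible} if
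\[
0\le E\le C(|u|+|P|),\qquad |F-\bar VE|+|G-\bar bE|\le C|P|\,(|u|+|P|).
\]

\subsection{Technical lemmas}

We regard $a=-v'\circ v^{-1}$ as a positive $C^1$ function of the velocity. When no argument is shown, it is evaluated at $V$. Thus $b=Qa$ and $\bar b=Q\,a(\bar V)$. With
\[
\cK\phi\doteq\int\rho^s(\phi^s-\phi)\,d\mu=\cD(\rho\phi)-\phi\,\cD\rho ,
\]
the formulas for the derivatives of $\cA\rho$ become
\begin{equation}\label{Veq}
V_x=-a\,\cD\rho,\qquad V_t+VV_x=a\,\cK V .
\end{equation}
We also introduce the dissipation
\[
\Gamma\doteq\int\rho^s(P^s-P)^2\,d\mu\ge0 .
\]

\begin{lemma}[Entropy for the velocity]\label{lm:H}
There is an admissible triple $(H,F_1,G_1)$, with $c|P|\le H\le C|P|$, such that
\[
H_t+(F_1)_x-\cD G_1\le-\Gamma+\cR .
\]
\end{lemma}

\begin{proof}
Let $\beta(r)=|r|+r^2$, with the convention $\beta'(0)=0$. Define
\[
H=\int_0^P\frac{\beta'(r)}{a(\bar V+r)}\,dr,\qquad
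F_1=\int_0^P\frac{(\bar V+r)\beta'(r)-\beta(r)}{a(\bar V+r)}\,dr,\qquad G_1=\rho\,\beta(P).
\]
Then $H$ is comparable to $|P|$. The triple is admissible, because $\bar bH=Q|P|+O(P^2)$ and $r\beta'(r)-\beta(r)=r^2$.

By \eqref{Veq},
\[
P_t+VP_x=a\,\cK P+\big[a\,\cK\bar V-V\bar V'\big].
\]
The bracket vanishes when $\rho$ is replaced by the solution $Q$. Both $\bar V'$ and $\bar V^s-\bar V$ are $O(e^{-\lambda_0|x|})$, by \eqref{Qexp}. Hence the bracket is bounded by $Ce^{-\lambda_0|x|}(|P|+\cM|u|)$, and is of type $\cR$. The chain rule for Lipschitz functions now gives, almost everywhere,
\[
H_t+(F_1)_x=\frac{\beta'(P)}{a}(P_t+VP_x)-\frac{\beta(P)}{a}P_x+\cR
=\beta'(P)\,\cK P+\beta(P)\,\cD\rho+\cR .
\]
In the last step we used $P_x=-a\,\cD\rho-\bar V'$. By convexity of $|r|$,
\[
\beta'(P)(P^s-P)\le\beta(P^s)-\beta(P)-(P^s-P)^2 .
\]
Thus $\beta'(P)\,\cK P\le\cK\beta(P)-\Gamma=\cD G_1-\beta(P)\,\cD\rho-\Gamma$, which proves the lemma.
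\end{proof}

The term $b\,\cD u$ in \eqref{ueq} is not in conservation form, because $b$ depends on the solution. The next lemma removes this defect by a change of unknown. The error is controlled by $\Gamma$, even where the density vanishes.

\begin{lemma}[Entropy for the density]\label{lm:z}
Assume that $v\in C^3$. Let $\chi=\sqrt a$, $m(x)=Q\,\chi(\bar V)$ and
\[
z=\rho-\frac{m}{\chi(V)} .
\]
Then $|z-u|\le C|P|$, the triple $\big(|z|,\,V|z|,\,m\chi(V)|z|\big)$ is admissible, and
\[
|z|_t+(V|z|)_x-\cD\big(m\chi(V)|z|\big)\le C\,\Gamma+\cR .
\]
\end{lemma}

\begin{proof}
Write $\chi$ and $\chi'$ for their values at $V$. The first two claims follow from $m/\chi=Q+O(|P|)$ and $m\chi=\bar b+O(|P|)$. Since $a=\chi^2$, \eqref{Veq} gives the identity
\begin{equation}\label{key}
\Big(\frac1\chi\Big)_t+\Big(\frac V\chi\Big)_x=-\chi'\,\cK V-\chi\,\cD\rho=-\cD(\rho\chi)+Y,
\qquad Y\doteq\cK\chi-\chi'\,\cK V .
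\end{equation}
Using $\rho\chi=\chi z+m$, we obtain
\begin{equation}\label{zeq}
z_t+(Vz)_x=m\,\cD(\chi z)+\Big[m\,\cD m-mY-m'\,\frac V\chi\Big].
\end{equation}
For the solution $Q$ we have $z=0$, so the bracket vanishes. Let $\bar Y$ be the value of $Y$ for that solution. Since $m'=O(e^{-\lambda_0|x|})$, the bracket in general equals $-m(Y-\bar Y)+\cR$.

Extend the function $\chi(\cdot)$ to a $C^2$ function on $\R$ with bounded derivatives, and put $k(p,d)=\chi(p+d)-\chi(p)-\chi'(p)d$. Then $|k_p|+|k_d|\le C|d|$. With $\bar d=\bar V^s-\bar V=O(e^{-\lambda_0|x|})$, we have
\[
Y-\bar Y=\int\rho^s\big[k(V,\bar d+P^s-P)-k(\bar V,\bar d)\big]d\mu+\int u^s\,k(\bar V,\bar d)\,d\mu .
\]
The difference in square brackets is bounded by $C(P^s-P)^2+C|\bar d|\,(|P|+|P^s|)$. Hence $|Y-\bar Y|\le C\Gamma+\cR$. Finally, we apply \eqref{kato} to \eqref{zeq} and use
\[
(\sgn z)\,m\,\cD(\chi z)\le m\,\cD(\chi|z|)=\cD(m\chi|z|)+\cR .\qedhere
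\]
\end{proof}

We test these inequalities with a cutoff that moves toward the wave. Let $\nu=\frac14\min\{f'(\rho^-),-f'(\rho^+)\}>0$ and $0<\lambda\le\min\{1,\lambda_0\}$. Fix $R,T\ge0$ and one of the two signs. For $0\le t\le T$ define
\[
y(t)=R+\nu(T-t),\qquad \psi(t,x)=\frac1{1+e^{-\lambda(\pm x-y(t))}},\qquad \varphi=|\psi_x|,\qquad g(t)=e^{-\lambda y(t)}n(t).
\]
Then $\psi_t=\nu\varphi$, $\psi_x=\pm\varphi$ and $\varphi\le\psi\le e^{\lambda(\pm x-y)}$. For both $\phi=\psi$ and $\phi=\varphi$ we have
\begin{equation}\label{wts}
|\phi_x|\le\lambda\phi,\qquad|\phi_t|\le\lambda\nu\phi,\qquad\int\phi\,|\cR|\,dx\le Cg .
\end{equation}
In the next two lemmas the constants do not depend on $R$, $T$ or $\lambda$, and the differential inequalities are understood in integrated form.

\begin{lemma}\label{lm:cut}
Let $(E,F,G)$ be admissible, with $E_t+F_x-\cD G\le\cR$. If $\lambda$ is small enough, then
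\[
\frac{d}{dt}\int\psi E\,dx\le-2\nu\int\varphi E\,dx+C\|P\|_\infty\int\varphi\,(|u|+|P|)\,dx+Cg .
\]
\end{lemma}

\begin{proof}
Since $\cD G=(\cA G)_x$, we have
\[
\int\psi\,\cD G\,dx=\mp\int G(x)\int_0^h\varphi(x-s)w(s)\,ds\,dx=\mp\int G\,(1+O(\lambda))\,\varphi\,dx .
\]
By admissibility and \eqref{wts},
\[
\frac{d}{dt}\int\psi E\,dx\le\int\big[\nu\pm(\bar V-\bar b)+C\lambda\big]\varphi E\,dx+C\|P\|_\infty\int\varphi\,(|u|+|P|)\,dx+Cg .
\]
For $\pm x\ge0$ we have $\bar V-\bar b=f'(\rho^\pm)+O(e^{-\lambda_0|x|})$, while for $\pm x\le0$ we have $\varphi\le e^{-\lambda y}$. So replacing $\bar V-\bar b$ by $f'(\rho^\pm)$ costs at most $Cg$. As $\pm f'(\rho^\pm)\le-4\nu$, it suffices to take $C\lambda\le\nu$.
\end{proof}

When $v$ is only $C^2$, the following lemma takes the place of Lemma~\ref{lm:z}.

\begin{lemma}\label{lm:W}
Assume that $w'\neq0$ on a set of positive measure. There is $\gamma_1>0$ such that, if $\lambda$ and $\|P(t)\|_\infty$ are small enough, then for $\phi=\psi$ and for $\phi=\varphi$
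\[
\frac{d}{dt}\int\phi|u|\,dx\le-\gamma_1\int\phi|u|\,dx+C\int\phi H\,dx+Cg .
\]
\end{lemma}

\begin{proof}
The measure $\mu$ has a nonzero absolutely continuous part. Let $\hat w(\xi)=\int e^{i\xi s}w(s)\,ds$. For $\xi\ne0$, the number $i\xi\hat w(\xi)=\int(e^{i\xi s}-1)\,d\mu$ therefore has negative real part. Also $\hat w(0)=1$. Wiener's theorem \cite[Chapter 9]{Ru} states that the translates of an integrable function whose Fourier transform has no zeros span a dense subspace of $L^1(\R)$. We use it to approximate the absolutely continuous part of $\mu$, and obtain
\[
d\mu=\sum_{j=1}^N\alpha_j\,w(s-s_j)\,ds+d\mu_1 ,
\]
where $\mu_1$ is a compactly supported signed measure of total variation $\kappa_1<\kappa$. Hence
\[
|\cM u|\le\int|u^s|\,d|\mu_1|+C\sum_j|\cA u(x+s_j)| .
\]
Recall that $|\cA u|+|S|\le CH$. For $s$ in the support of $\mu_1$,
\[
(\phi b)(x-s)=\phi(x)\big[b(x)+O\big(\lambda+\|P\|_\infty+e^{-\lambda_0|x|}\big)\big].
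\]
Applying \eqref{kato} to \eqref{ueq} and testing with $\phi$, we find
\[
\frac{d}{dt}\int\phi|u|\,dx\le\big[-(\kappa-\kappa_1)b_0+C\lambda+C\|P\|_\infty\big]\int\phi|u|\,dx+C\int\phi H\,dx+Cg .
\]
The lemma follows with $\gamma_1=(\kappa-\kappa_1)b_0/2$.
\end{proof}

\subsection{Stability of the traveling waves}

\begin{theorem}[Global stability]\label{th:main}
Assume {\rm (A1)--(A3)}, and let $Q$ be a non-sonic profile with speed $\sigma$. Let $\rho$ be the solution of \eqref{claw} with a measurable initial condition $0\le\rho_0\le1$. Then $\|\rho(t,\cdot+\sigma t)-Q\|_{L^1(\R)}\to0$ as $t\to\infty$ if and only if
\begin{equation}\label{basin}
\rho_0-Q\in L^1(\R),\qquad\int_\R(\rho_0-Q)\,dx=0 .
\end{equation}
In that case
\begin{equation}\label{rate}
\big\|\rho(t,\cdot+\sigma t)-Q\big\|_{L^1(\R)}\le C_0\Big(\int_{|x|>\eta t}|\rho_0-Q|\,dx+e^{-\eta t}\Big)\qquad\forall t\ge0,
\end{equation}
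where $\eta>0$ depends only on $v,w,Q$. Consequently, whenever $\rho_0-Q\in L^1(\R)$,
\[
\lim_{t\to\infty}\big\|\rho(t,\cdot+\sigma t)-Q(\cdot+\xi)\big\|_{L^1(\R)}=0,\qquad\mbox{where}\quad \xi=\frac1{\rho^+-\rho^-}\int_\R(\rho_0-Q)\,dx .
\]
\end{theorem}

\begin{proof}
As before we take $\sigma=0$.

\textbf{Step 1.} Suppose that $n(t)\to0$. Then $n(0)<\infty$ by \eqref{rough} with $\phi=1$. The flux $Vu+QP$ is integrable, so $\int u\,dx$ is constant in time and must be zero. This proves that \eqref{basin} is necessary.

From now on assume \eqref{basin}, and let $\cT(t)$ be the expression in parentheses in \eqref{rate}. Condition \eqref{U0} holds, with $|U_0(x)|\le\int_{|x'|>|x|}|u(0,x')|\,dx'$. For small $\eta$, Theorem~\ref{th:local} gives
\begin{equation}\label{UT}
\|P(t)\|_\infty\le C\|U(t)\|_\infty\le C_0\cT(t)\to0 .
\end{equation}

\textbf{Step 2.} Fix $\lambda$ as small as the preceding lemmas require. We claim that there is $t_0$, independent of $R$ and $T$, such that for $T\ge t_0$
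\begin{equation}\label{claim}
\int(\psi|u|)(T)\,dx\le C\Lambda,\qquad\Lambda\doteq\int(\psi|u|)(t_0)\,dx+\int_{t_0}^Tg\,dt .
\end{equation}
We treat the two alternatives in (A3) separately. In both we use that $\int\psi|P|\,dx\le C\int\psi|u|\,dx$.

Assume first that $v\in C^3$. Let $E=|z|+KH$ with a large constant $K$. By Lemmas~\ref{lm:H} and~\ref{lm:z}, $E$ is comparable to $|u|+|P|$, and Lemma~\ref{lm:cut} applies to it. By \eqref{UT} we can choose $t_0$ so that, for $t\ge t_0$, the term containing $\|P\|_\infty$ is absorbed by $-2\nu\int\varphi E\,dx$. Then $\frac d{dt}\int\psi E\,dx\le Cg$, and \eqref{claim} follows.

Assume next that $w'\ne0$ on a set of positive measure. We apply Lemma~\ref{lm:cut} to $H$, and add $\ve$ times the inequality of Lemma~\ref{lm:W} with $\phi=\varphi$:
\[
\frac d{dt}\int\big(\psi H+\ve\varphi|u|\big)dx\le
\big(C\ve+C\|P\|_\infty-2\nu\big)\int\varphi H\,dx+\big(C\|P\|_\infty-\ve\gamma_1\big)\int\varphi|u|\,dx+Cg .
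\]
Choose $\ve$ small, and then $t_0$ large, so that both coefficients are negative for $t\ge t_0$. It follows that $\int\psi H\,dx\le C\Lambda$ for all $t\in[t_0,T]$. Lemma~\ref{lm:W} with $\phi=\psi$ now gives
\[
\frac d{dt}\int\psi|u|\,dx\le-\gamma_1\int\psi|u|\,dx+C\Lambda+Cg ,
\]
and \eqref{claim} follows again.

\textbf{Step 3.} On $[0,t_0]$ we use \eqref{rough} with $\phi=\psi$. Note that $\psi(T,x)\ge1/2$ for $\pm x\ge R$, and that $\psi(0,x)\le e^{-\lambda\nu T/2}$ for $|x|\le\nu T/2$. Take $\eta\le\lambda\nu/2$ and add the estimates for the two signs. For all $R,T\ge0$ we obtain
\begin{equation}\label{far}
\int_{|x|>R}|u(T,x)|\,dx\le C_0\cT(T)+Ce^{-\lambda R}\int_0^Te^{-\lambda\nu(T-t)}n(t)\,dt .
\end{equation}

\textbf{Step 4.} Fix $R$ so that $Ce^{-\lambda R}\le\lambda\nu/8$ in \eqref{far}. Let $\tau$ be given by Lemma~\ref{lm:core} for this $R$ and $\ve=1/8$. Choose $0<\alpha\le\lambda\nu/2$ with $e^{\alpha\tau}\le2$. None of $R,\tau,\alpha$ depends on $\rho_0$. Let
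\[
n^*(T)=\sup_{0\le t\le T}e^{\alpha t}n(t)<\infty .
\]
Adding \eqref{core} and \eqref{far}, and using \eqref{UT}, we get for $T\ge\tau$
\[
e^{\alpha T}n(T)\le C_0\,e^{\alpha(T-\tau)}\cT(T-\tau)+\tfrac14n^*(T)+\tfrac14n^*(T).
\]
Since $n^*(\tau)\le C_0$ and $\cT(0)\ge1$, this implies $n^*(T)\le C_0\sup_{t\le T}e^{\alpha t}\cT(t)$ for all $T\ge0$. The function $\cT$ is decreasing, so splitting the supremum at $T/2$ gives
\[
n(T)\le C_0\big(e^{-\alpha T/2}+\cT(T/2)\big).
\]
This is \eqref{rate}, with $\eta$ replaced by $\frac12\min\{\alpha,\eta\}$. The last assertion follows by applying the result to $Q(\cdot+\xi)$.
\end{proof}

\begin{remark}
By \eqref{Qexp}, the convergence is exponential if $\rho_0$ approaches $\rho^\pm$ exponentially. This includes all data satisfying \eqref{trap}. It also includes all data equal to $\rho^\pm$ outside a bounded interval, and so accounts for the simulation of \eqref{claw} with a decreasing weight in \cite{RS}.
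\end{remark}

\section{Further discussions}\label{sec:disc}

\subsection{Sharpness of the rate}

The tail integral in \eqref{rate} is also a lower bound, up to the value of $\eta$.

\begin{theorem}\label{th:sharp}
Assume {\rm (A1)--(A2)}, and let $Q$ be a stationary profile. Suppose that \eqref{basin} holds and that $\rho_0-Q$ does not change sign on $[x_1,\infty)$. Then there is $M>0$, depending only on $v,w,Q$, such that
\[
\|\rho(t)-Q\|_{L^1(\R)}\ge\int_{x_1+Mt}^\infty|\rho_0-Q|\,dx-C_0e^{-t}\qquad\forall t\ge0 .
\]
\end{theorem}

\begin{proof}
We treat the case $\rho_0\le Q$ on $[x_1,\infty)$; the other is symmetric. Then $U_0(x)=\int_x^\infty|\rho_0-Q|$ for $x\ge x_1$. Given $r\ge0$, set
\[
x_0=x_1+r,\qquad K=2e^{2\|U_0\|_\infty-r},\qquad \ell=\log\big(1+Ke^{C_1t}\cosh(x-x_0)\big).
\]
With $\zeta=1-e^{-\ell}$, we have $\ell_t=C_1\zeta$ and $|\ell_x|+|\cD\ell|\le C\zeta$. By \eqref{taylor}, the function $B=U_0(x_1+2r)-\ell$ satisfies $\cN[B]\le0$ if $C_1$ is large.

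At $t=0$ we have $B\le U_0$. For $|x-x_0|\le r$ this follows from the monotonicity of $U_0$, and elsewhere from $\ell\ge2\|U_0\|_\infty$. By Lemma~\ref{lm:comp},
\[
U(t,x_0)\ge U_0(x_1+2r)-C_0e^{C_1t-r}.
\]
Moreover $n(t)\ge|U(t,x_0)|$, since $U(t,\pm\infty)=0$ by Step 2 in the proof of Theorem~\ref{th:local}. Taking $r=(C_1+1)t$ proves the theorem.
\end{proof}

For example, in the setting of Theorem~\ref{th:main}, assume \eqref{basin} and let $p>0$. Suppose that $\rho_0-Q=O(|x|^{-1-p})$, and that $Q-\rho_0=x^{-1-p}$ for large positive $x$. Then the $L^1$ distance lies between two positive multiples of $t^{-p}$ for large $t$.

\subsection{Vacuum and constant states}

The norm in Theorem~\ref{th:main} cannot be replaced by that of $L^\infty(\R)$. If $\rho_0$ vanishes on an interval, then $\rho(t)$ vanishes on the image of that interval under the flow of $V$. Hence $\|u(t)\|_{L^\infty(\R)}\ge\rho^-$ for all $t$.

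The proofs of Lemmas~\ref{lm:H} and~\ref{lm:z} also apply when $Q$ is replaced by a constant $k\in[0,1]$. All remainders $\cR$ then vanish, so $\int(|z|+KH)\,dx$ is nonincreasing for large $K$. For $v\in C^3$ this gives
\[
\|\rho(t)-k\|_{L^1(\R)}\le C_v\,\|\rho_0-k\|_{L^1(\R)}\qquad\forall t\ge0 ,
\]
with a constant $C_v$ that depends on $v$ alone, and not on the weight.

\section{Concluding remarks}\label{sec:cr}

Under (A1)--(A3), we have identified the $L^1$ basin of attraction of every non-sonic profile of \eqref{claw}, with a rate that is sharp in its dependence on the tail of the data. We have not tried to optimize $\eta$.

In two cases we obtain the convergence in Theorem~\ref{th:local}, but not convergence in $L^1(\R)$. The first is that of sonic profiles, which cannot occur when $f$ is strictly concave. There the inward transport used in Lemma~\ref{lm:cut} degenerates. The second is that of a velocity in $C^2\setminus C^3$ together with a weight satisfying $w'=0$ almost everywhere. Waves with $\rho^-=0$, the particle models of \cite{RS}, and the model in \cite{RS} that averages the velocity are not treated here.

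\end{document}
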